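\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\XX}{\mathbb X}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The measure of maximal entropy of the coupled logistic lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37L60, 37D35, 37A35, 37B10.}

\begin{abstract}
We study Kaneko's lattice of diffusively coupled logistic maps on $\ZZ^d$, $d\ge1$. For the fully chaotic map $4u(1-u)$ and every sufficiently small coupling strength $\eps>0$, we prove that there is a unique measure of maximal space-time entropy, and that its correlations decay exponentially in space and time. The same holds for $ru(1-u)$ when $4-r$ is at most a fixed power of $1/|\log\eps|$. We also show that the topological entropy equals that of the subshift of left-right itineraries, and that almost every orbit is determined by its itinerary.
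\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Coupled map lattices were introduced in the early eighties, notably by Kaneko \cite{Ka84,Ka89}, as models of chaos in spatially extended systems. The standard example has a logistic map at each site of $\ZZ^d$ and a diffusive interaction between nearest neighbors. It has been the subject of a large numerical literature. The rigorous ergodic theory of infinite lattices, however, relies on uniform expansion or hyperbolicity of the local map, and the critical point has kept this example outside its scope.

In this article we consider the problem of intrinsic ergodicity for the logistic lattice: is there exactly one invariant measure that maximizes the entropy per unit of space-time volume? We give a positive answer at weak coupling, in every dimension, for the fully chaotic logistic map and for nearby parameters (Theorem~\ref{ThA}). The maximal measure is coded by the left-right itineraries (Theorem~\ref{ThB}) and is exponentially mixing (Theorem~\ref{ThC}).

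Three difficulties arise. First, the coupling forbids some itineraries, and whether a close approach to the critical point is allowed may depend on arbitrarily distant symbols. Second, an itinerary need not determine the orbit, so the symbols could miss part of the entropy. Third, the itineraries form a $\ZZ^{d+1}$-subshift, and for such subshifts even strong mixing properties do not imply uniqueness \cite{BS94}.

Our main tool is that the inverse of the diffusive coupling has infinite range. The square of the distance to the critical point, at a given site and time, is a series in the symbols at the next time, and this series has a lacunary subseries. A very close approach therefore determines many symbols. We trade these symbols for free ones, inside blocks that can be concatenated at will. This shows that close approaches have a definite cost in entropy (Proposition~\ref{PropCount}), and all three difficulties are handled with that estimate.

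\subsection*{Historical background and related works}

The ergodic theory of infinite lattices began with Bunimovich and Sinai \cite{BuSi}. For weakly coupled expanding or hyperbolic maps with Markov partitions, uniqueness of Gibbs and equilibrium states was proved by Bricmont and Kupiainen \cite{BK} and by Jiang and Pesin \cite{JP}. There the coupling does not change the symbolic dynamics. Keller and Liverani \cite{KL} proved uniqueness of the SRB measure for piecewise expanding local maps without Markov partitions. The loss of entropy caused by forbidden itineraries was studied, for piecewise expanding maps, by Coutinho and Fernandez \cite{CF}.

In the presence of critical points, measures of maximal entropy of a single interval map were described by Hofbauer \cite{Ho}. Buzzi's theory of entropy-expanding maps (see \cite{Bu}) applies to finitely many weakly coupled quadratic maps, with an admissible coupling that depends on the number of sites. Pethel, Corron and Bollt \cite{PCB} proposed to describe the logistic lattice by left-right itineraries and backward iteration. Theorem~\ref{ThB} justifies this description at the level of entropy. We know of no earlier uniqueness theorem for an infinite lattice whose critical points take part in the chaotic dynamics.

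On the symbolic side, the closest result is Pavlov's \cite{Pa}, on nearest neighbor subshifts of finite type with nearly full entropy. Our constraints have no a priori bound on their range. The bookkeeping in Section~\ref{SecCount} is in the spirit of Moser and Tardos \cite{MT}. The volume estimate in Section~\ref{SecEnt} adapts an argument of Gromov \cite{Gr}, in the form given by Dinh and Sibony \cite{DS}. The exchange of clusters between two independent samples in Section~\ref{SecUniq} goes back to van den Berg \cite{vdB}.

\section{Statement of the main results}

Let $d\ge1$, $I=[-1,1]$ and $f(x)=a-1-ax^2$, where $0<a\le2$. The change of variable $x=2u-1$ conjugates $f$ to $ru(1-u)$ with $r=2a$. The {\bf\em coupled logistic lattice} is the map $F:I^{\ZZ^d}\to I^{\ZZ^d}$ given by
$$
F(x)_i=(1-\eps)f(x_i)+\frac{\eps}{2d}\sum_{|j-i|=1}f(x_j).
$$
Write $\LL=\ZZ^d\times\ZZ$ for space-time, $|\cdot|$ for the $\ell^1$ norm and $B(v,r)$ for the closed balls of $\LL$. For $x\in\CC^{\LL}$ put $x(t)=(x_{(i,t)})_{i\in\ZZ^d}$. The group $\LL$ acts by translations on the space of complete orbits
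$$
X=\{x\in I^{\LL}\,:\,x(t+1)=F(x(t))\text{ for all }t\in\ZZ\}.
$$
Its invariant probability measures correspond bijectively to the probability measures on $I^{\ZZ^d}$ that are invariant under $F$ and the spatial translations. The {\bf\em space-time entropy} $h(\mu)$ is the entropy of $\mu$ for this action. A {\bf\em measure of maximal entropy} is one that attains $h_{\rm top}(F):=\sup_\mu h(\mu)$.

\begin{maintheorem}\label{ThA}
For every $d\ge1$ there are $\eps_0,A>0$ with the following property. If
\begin{equation}\label{EqHyp}
0<\eps\le\eps_0\qquad\text{and}\qquad 2-|\log\eps|^{-A}\le a\le2,
\end{equation}
then the coupled logistic lattice has a unique measure of maximal entropy $\mu_0$.
\end{maintheorem}

Uniqueness holds among all invariant measures, with no condition on Lyapunov exponents or on recurrence to the critical set.

An {\bf\em itinerary} of $x\in X$ is a configuration $s\in\{+,-\}^{\LL}$ such that $s_vx_v\ge0$ for all $v$. The itineraries form a subshift $\Sigma_0$, whose topological entropy we denote by $h$.

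\begin{maintheorem}\label{ThB}
Assume \eqref{EqHyp}. Then $h_{\rm top}(F)=h$, and $x_v\ne0$ for $\mu_0$-almost every $x$ and every $v$. Moreover, there are $C_0,b>0$ such that for every $r\ge1$ the following holds with $\mu_0$-probability at least $1-C_0e^{-br}$: every $x'\in X$ with $x'_vx_v\ge0$ on $B(0,r)$ satisfies $|x'_0-x_0|\le C_0e^{-br}$.
\end{maintheorem}

For a function $\varphi$ of finitely many coordinates, let $\|\varphi\|$ be the sum of its supremum norm and its Lipschitz constant for the maximum distance.

\begin{maintheorem}\label{ThC}
Assume \eqref{EqHyp}. There are $C_0,b>0$ such that, if $\varphi$ and $\psi$ depend only on the coordinates in finite sets $V,V'\subset\LL$ respectively, then
$$
\bigg|\int\varphi\psi\,d\mu_0-\int\varphi\,d\mu_0\int\psi\,d\mu_0\bigg|\le C_0\,(|V|+|V'|)\,\|\varphi\|\,\|\psi\|\,e^{-b\dist(V,V')}.
$$
\end{maintheorem}

\begin{Remark}
Even for $a=2$ the coupling changes the symbolic dynamics. Indeed, let $x\in X$ and let $i,j$ be neighbors. If $x_j(t+1)\ge0$, then $f(x_j(t))\ge-1/2$, and so $1+x_i(t+1)\ge\eps/4d$. As long as $x_i\le0$, the quantity $1+x_i$ grows at least by a factor $3/2$ at each step. Hence a plus sign at $(j,t+1)$ forbids a long run of minus signs starting at $(i,t+1)$, and $h<\log2$.
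\end{Remark}

\begin{Remark}
Condition \eqref{EqHyp} covers a one-sided neighborhood of $(a,\eps)=(2,0)$, except for the thin cusp $\eps<\exp(-(2-a)^{-1/A})$. We do not treat this cusp, nor values of $a$ far from $2$, and we make no claim about SRB measures.
\end{Remark}

The three theorems are proved at the end of Section~\ref{SecUniq}.

\section{Basic definitions}

For $v=(i,t)\in\LL$ and $k\in\ZZ$ we write $v+k=(i,t+k)$. A {\em row} is a set $\ZZ^d\times\{t\}$, a {\em column} is a set $\{i\}\times\ZZ$, and a {\em segment} is a finite set of consecutive points of a column. The word {\em later} refers to the time coordinate, in the strict sense. Put
$$
\Lambda=40|\log\eps|,\qquad \ell=\lceil K\log\Lambda\rceil,\qquad L=10\ell,\qquad \zeta=5^{-L},\qquad A=20K.
$$
Here $K$ is a large constant depending only on $d$, and $\eps_0$ is chosen small after $K$. The letters $C,c$ denote positive constants depending only on $d$. We assume \eqref{EqHyp} throughout. As $\eps\to0$ we have
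\begin{equation}\label{EqSmall}
\eps+2-a=o(\zeta),\qquad \eps\, C^L\to0\ \text{ for every fixed }C,\qquad L=o(\Lambda),
\end{equation}
and we use these relations without further comment.

\subsection{The backward equation}

The coupling is the operator $\Phi=(1-\eps){\rm Id}+\eps P$ on $\ell^\infty(\ZZ^d)$, where $P$ is the transition matrix of the simple random walk. Let $G=\Phi^{-1}$, and let $e_1$ be the first basis vector of $\ZZ^d$.

\begin{Lemma}\label{LemG}
We have $G_{ii}\ge1$ and $\sum_j|G_{ij}|e^{|i-j|}\le1+4\eps$. Furthermore, there are integers $1\le m_1<m_2<\cdots$ such that
\begin{equation}\label{EqLac}
m_l\le4l\qquad\text{and}\qquad \frac{\eps^{3l+1}}{2d}\le|G_{i,\,i+m_le_1}|\le\eps^{3l}.
\end{equation}
\end{Lemma}

\begin{proof}
With $\eps'=\eps/(1-\eps)$ we have $G=(1-\eps)^{-1}\sum_k(-\eps'P)^k$. Since $\ZZ^d$ is bipartite there is no cancellation, that is, $|G_{ij}|=(1-\eps)^{-1}\sum_k(\eps')^k(P^k)_{ij}$. So $G_{ii}\ge1$, and the weighted sum is at most $(1-(1+e)\eps)^{-1}\le1+4\eps$. The same formula shows that $g_m=|G_{0,me_1}|$ satisfies $g_{m+1}\ge(\eps/2d)g_m$ and $g_m\le2(2\eps)^m$. It suffices to take for $m_l$ the least $m$ with $g_m\le\eps^{3l}$.
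\end{proof}

A {\bf\em field} is an element $y\in\CC^{\LL}$ with $\sup|y_v|\le1+\zeta$. Its {\bf\em margin} at $v=(i,t)$ is
$$
M_v(y)=a-1-\sum_jG_{ij}\,y_{(j,t+1)}.
$$
The equation $y(t+1)=\Phi f(y(t))$ is equivalent to $ay_v^2=M_v(y)$ for all $v$ in row $t$. By Lemma~\ref{LemG},
\begin{equation}\label{EqM1}
|M_v(y)-(a-1-y_{v+1})|\le5\eps,
\end{equation}
and, for $2\eps\le\xi\le\zeta$,
\begin{equation}\label{EqM2}
\sup_j|y_{(j,t+1)}|\le1+\xi\quad\Longrightarrow\quad|M_v(y)|\le a(1+\xi)^2.
\end{equation}

\subsection{Orbits and itineraries}

It is convenient to allow orbits that leave $I$ slightly. Let $\XX$ be the compact space of pairs $(x,s)$ with $x\in[-1-2\eps,1+2\eps]^{\LL}$ and $s\in\{+,-\}^{\LL}$ such that
$$
ax_v^2=M_v(x)\quad\text{and}\quad s_vx_v\ge0\qquad\text{for all }v\in\LL.
$$
Let $\pi(x,s)=s$ and $\Sigma=\pi(\XX)\supset\Sigma_0$.

A {\bf\em truncated solution} for an arbitrary $s\in\{+,-\}^{\LL}$ is a real field $y$, bounded by $1+2\eps$, such that
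$$
y_v=s_v\sqrt{\max\{M_v(y),0\}/a}\qquad\text{for all }v.
$$
Every $s$ has a truncated solution. To see this, start from $y(t)=0$, define the earlier rows by this formula using \eqref{EqM2}, and take an accumulation point as $t\to+\infty$. If all the margins of $y$ are non-negative, then $(y,s)\in\XX$. Conversely, if $(x,s)\in\XX$, then $x$ is a truncated solution for $s$.

\subsection{Passages near the critical point}

A point $v$ is a {\bf\em passage} of $s$ if
$$
s_{v+1}=+\qquad\text{and}\qquad s_{v+2}=\dots=s_{v+L+1}=-.
$$
Its {\bf\em window} is the segment $\{v+1,\dots,v+L+1\}$, and its {\bf\em run} is the segment $\{v+2,\dots,v+L+1\}$. Distinct passages of $s$ have disjoint windows. For any $v$, let $J_v$ be the largest $k\in\{0,\dots,L\}$ such that $s_{v+1}=\dots=s_{v+k}=-$.

We say that a field $y$ {\bf\em follows $s$ at $v$} if the numbers $z_j=\re y_{v+j}$ satisfy
$$
|z_{j+1}-(1-2z_j^2)|\le\zeta\quad\text{and}\quad s_{v+j+1}\,z_{j+1}\ge-\tfrac1{100}\qquad\text{for }0\le j\le L.
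$$
By \eqref{EqM1}, the margins of a truncated solution for $s$ are at least $a-2-7\eps$, and it follows $s$ at every point.

\begin{Lemma}\label{LemCol}
Suppose that $y$ follows $s$ at $v$. If $v$ is a passage, then $|\re y_v|\le1/100$. Otherwise,
$$
|\re y_v|\ge0.35\cdot2^{J_v-J_{v+1}}\ge0.35\cdot2^{-L}.
$$
\end{Lemma}

\begin{proof}
Suppose first that $s_{v+1}=-$. Then $z_0^2\ge(0.99-\zeta)/2$, so $|z_0|\ge0.7$. This suffices, because $J_v\le J_{v+1}+1$.

Suppose next that $s_{v+1}=+$ and $v$ is not a passage. Then $J_v=0$, $k:=J_{v+1}<L$ and $s_{v+k+2}=+$. Hence $|z_{k+1}|\le0.72$. The numbers $u_j=1-|z_j|$ satisfy $2u_j\ge1-z_j^2\ge(u_{j+1}-\zeta)/2$. So $u_1\ge0.28\cdot4^{-k}-\zeta$, and
$$
z_0^2\ge(u_1-\zeta)/2\ge0.14\cdot4^{-k}-\zeta\ge(0.35\cdot2^{-k})^2.
$$

Finally, let $v$ be a passage. For $2\le j\le L$ we have $z_j\le-0.7$, as in the first case. Therefore $1+z_j=(1-z_j^2)/(1-z_j)\le(1+z_{j+1}+\zeta)/3$. As $\eps\to0$ this gives $z_2=-1+o(1)$, then $z_1=1+o(1)$, and so $z_0=o(1)$.
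\end{proof}

In particular, a truncated solution for $s$ has positive margin at every point that is not a passage of $s$.

\section{Stability of itineraries}

\subsection{Comparison of solutions}

Let $(x,s)\in\XX$. The {\bf\em depth} of a passage $w$ is
$$
n_w=\sup\{n\in\ZZ_{\ge0}\,:\,|x_w|\le\eps^{3n}\}\in\{0,1,\dots,\infty\}.
$$
Let $U\subset\LL$ have finite complement. It should be thought of as the set where the signs may be changed. A point $v$ is {\bf\em exposed} if one of $v,v+1,\dots,v+L+1$ belongs to $U$, and {\bf\em protected} otherwise.

For a sequence $\gamma=(w_0,\dots,w_k)$, $k\ge0$, in which each point is later than the previous one, put
$$
|\gamma|=\sum_{j=1}^k|w_j-w_{j-1}|\qquad\text{and}\qquad\lambda_U(\gamma)=|\gamma|+\dist(w_k,U).
$$
If all the $w_j$ are passages, we call $\gamma$ a {\bf\em chain} and set
$$
n(\gamma)=\sum_{j=0}^k(n_{w_j}+1),\qquad n'(\gamma)=\sum_{j=1}^k(n_{w_j}+1).
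$$
We also use $n'(\gamma)$ when $w_0$ is not a passage.

A field $y$ is {\bf\em compatible} with $(x,s)$ at $u$ if it follows $s$ at $u$ and
$$
s_u\re y_u\ge0,\qquad a|y_u^2-x_u^2|\le|M_u(y)-M_u(x)|.
$$
For instance, a truncated solution for a configuration that agrees with $s$ outside $U$ is compatible with $(x,s)$ at every protected point.

\begin{Lemma}\label{LemComp}
Let $v\in\LL$, and let $y$ be compatible with $(x,s)$ at every protected point later than $v$.
\begin{enumerate}
\item We have
$$
|M_v(y)-M_v(x)|\le\eps^{-1}\max_\gamma\,\exp\Big(-\tfrac14\lambda_U(\gamma)+\tfrac3{40}\Lambda\,n'(\gamma)\Big),
$$
where $\gamma=(v,w_1,\dots,w_k)$, $k\ge0$, and $w_1,\dots,w_k$ are protected passages.
\item Suppose that $v$ is a protected passage, that $m\ge1$, and that every chain $\gamma$ of protected passages starting at $v$ satisfies $\lambda_U(\gamma)\ge\Lambda(m+n'(\gamma))$. Then $|M_v(y)-M_v(x)|\le\eps^{6m}$. If $m=n_v+1$, this is smaller than $M_v(x)$.
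\end{enumerate}
\end{Lemma}

\begin{proof}
Put $\beta_u=2^{J_u}|y_u-x_u|\le3\cdot2^L$. Let $E_u$ be the supremum of $e^{-|w-u|/4}\beta_w$ over the points $w$ of the row following $u$. We separate the diagonal term of $G$ and use Lemma~\ref{LemG} to get, for every $u$,
\begin{equation}\label{EqE}
2^{J_{u+1}}|M_u(y)-M_u(x)|\le(1+4\eps+4\eps2^L)\,e^{1/4}E_u\le1.3\,E_u.
\end{equation}
Let $u$ be protected and later than $v$. If $u$ is not a passage, Lemma~\ref{LemCol} applied to $x$ and $y$ gives $a|x_u+y_u|\ge1.3\cdot2^{J_u-J_{u+1}}$, and so $\beta_u\le E_u$. If $u$ is a passage, then $J_u=0$ and $|x_u+y_u|\ge|x_u|$. Hence
$$
\beta_u\le E_u/|x_u|\le\exp\big(\tfrac3{40}\Lambda(n_u+1)\big)E_u.
$$
(If $x_u=0$, the bound in item (1) is infinite and there is nothing to prove.)

Now iterate these inequalities, starting from $E_v$ and advancing one row at a time until an exposed point is reached. This takes a bounded number of steps. If $w_1,\dots,w_k$ are the protected passages visited after $v$, then the path has length at least $\lambda_U(v,w_1,\dots,w_k)-(L+1)$. Item (1) follows from \eqref{EqE} and $4\cdot2^Le^{(L+1)/4}\le\eps^{-1}$.

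Under the hypothesis of item (2), the bound in item (1) is at most $\eps^{-1}e^{-\Lambda m/4}=\eps^{10m-1}\le\eps^{6m}$. Finally, $M_v(x)=ax_v^2>\eps^{6(n_v+1)}$.
\end{proof}

\subsection{Closed sets and free concatenation}

From now on $Q=\{0,\dots,N-1\}^{d+1}$, with $N$ large. For a set $U\supset\LL\setminus Q$ we write $\|U\|=|U\cap Q|$.

\begin{Definition}
A set $U\supset\LL\setminus Q$ is {\bf\em closed} for $(x,s)\in\XX$ if:
\begin{enumerate}
\item[(C1)] every segment of $\ell$ points on which $s=-$, and whose distance to $U$ is at most $L+1$, meets $U$;
\item[(C2)] every chain $\gamma$ of protected passages satisfies $\lambda_U(\gamma)>8\Lambda\,n(\gamma)$.
\end{enumerate}
\end{Definition}

The next lemma uses the fact that most signs on a closed set can be chosen freely.

\begin{Lemma}\label{LemFill}
Fix $U\supset\LL\setminus Q$. As $(x,s)$ ranges over the elements of $\XX$ for which $U$ is closed, the restriction $s|_{Q\setminus U}$ takes at most $2^{-0.9\|U\|}e^{h(N+1)N^d}$ values.
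\end{Lemma}

\begin{proof}
In each column, enumerate the points of $U\cap Q$ by increasing time. Extend a given restriction to $Q$ by placing a plus sign at every tenth point and arbitrary signs at the others. There are at least $2^{0.9\|U\|}$ ways to do so. Add a row of plus signs on top of $Q$, and call the result a tile. It is enough to show that every configuration $\tilde s$ obtained by placing tiles on the grid $(N\ZZ)^d\times(N+1)\ZZ$ belongs to $\Sigma_0$, since the number of tiles is then at most $e^{h(N+1)N^d}$.

Let $y$ be a truncated solution for $\tilde s$, and let $v$ be a passage of $\tilde s$. The run of $v$ does not cross the added rows, so we may assume that it lies in $Q$. Let $(x,s)$ be an element of $\XX$, with $U$ closed, from which this tile was made.

We claim that $v$ is protected. Otherwise, divide its run into ten segments of $\ell$ points. All of them are within distance $L+1$ of $U$. As $\tilde s=s$ outside $U$, each of them meets $U$ by (C1). So the run contains ten consecutively numbered points of $U\cap Q$. One of these carries a plus sign, which is absurd.

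Thus $v$ is a protected passage of $s$, and $M_v(y)>0$ by (C2) and Lemma~\ref{LemComp}(2). All the margins of $y$ are therefore positive, and $(y,\tilde s)\in\XX$. On the added rows we have $0\le y\le\max f\le1$. Since $F$ preserves $I^{\ZZ^d}$, we conclude that $y\in X$ and $\tilde s\in\Sigma_0$.
\end{proof}

\section{Counting itineraries}\label{SecCount}

We now show that any set can be enlarged to a closed one by adding only points whose signs can be recovered from the remaining signs and a short record.

\subsection{Witnesses}

A {\bf\em witness} $W$ has an {\em anchor} $z\in\LL$ and a finite {\em domain} $D(W)\subset\LL$. It is of one of two types.

\smallskip
{\em Type I.} The domain is a segment of $\ell$ points at distance at most $L+1$ from $z$. An element $(x,s)\in\XX$ {\em matches} $W$ if $s=-$ on this segment.

\smallskip
{\em Type II.} The data are a sequence $\gamma=(w_0,\dots,w_k)$ with increasing times, integers $q_0,\dots,q_k\ge0$ such that
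\begin{equation}\label{EqW}
|\gamma|+|w_k-z|\le8\Lambda\sum_{j=0}^k(q_j+1),
\end{equation}
and a set of {\em marked} points among the {\em probes}
$$
w_j+(m_le_1,1),\qquad 0\le j\le k,\quad 1\le l\le q_j.
$$
An element $(x,s)$ {\em matches} $W$ if each $w_j$ is a passage of depth at least $q_j$, and the marked probes are exactly the probes that are passages. The domain consists of the windows of the $w_j$, the windows of the marked probes, and the unmarked probes.

\smallskip
We only consider witnesses matched by some element of $\XX$. The probes are distinct, and distinct passages have disjoint windows. So a witness of type II satisfies
\begin{equation}\label{EqD}
3|D(W)|\ge L(k+1)+L\cdot\#\{\text{marked probes}\}+\#\{\text{unmarked probes}\}.
\end{equation}

\begin{Lemma}\label{LemSum}
Let $\vartheta=2^{-1/40}$.
\begin{enumerate}
\item The sum of $\vartheta^{|D(W)|}$ over the witnesses with a given anchor is at most $1-\vartheta$.
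\item For each witness there is a connected set $\Gamma(W)\subset\LL$, containing its anchor and its domain, with $|\Gamma(W)|\le25\Lambda|D(W)|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The witnesses of type I contribute at most $CL^{d+1}\vartheta^\ell$, which tends to zero with $\eps$. For type II, put $\theta=\vartheta^{1/3}$ and choose $c>0$ such that $e^c(\theta+\theta^L)\le\theta^{1/2}$ for all small $\eps$. By \eqref{EqW}, the sum does not decrease if each term is multiplied by
$$
\exp\Big(c\sum_j(q_j+1)-\frac c{8\Lambda}\big(|\gamma|+|w_k-z|\big)\Big).
$$
We then use \eqref{EqD} and sum freely over the marks, the integers $q_j$ and the $k+1$ displacements $w_j-w_{j-1}$ and $w_k-z$. Each probe contributes a factor $e^c(\theta+\theta^L)$, and each displacement a factor at most $C\Lambda^{d+1}$. The result is at most $\sum_{k\ge0}(C\Lambda^{d+1}\theta^L)^{k+1}$. For $K$ large this also tends to zero with $\eps$, which proves item (1).

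For item (2), in type II, take a shortest lattice path through $w_0,\dots,w_k,z$ in this order. Add the straight lines joining each $w_j+1$ to its last probe, and add $D(W)$. This set has at most $(8\Lambda+5)\sum_j(q_j+1)+|D(W)|$ points, and $\sum_j(q_j+1)\le3|D(W)|$. In type I, at most $L+1+\ell$ points are needed.
\end{proof}

\begin{Definition}
A witness $W$ is {\bf\em decisive} for $(x,s)$ over $U$ if $(x,s)$ matches $W$, if $D(W)\cap U=\emptyset$, and if every $(x',s')\in\XX$ that matches $W$ and has $s'=s$ outside $U\cup D(W)$ also has $s'=s$ on $D(W)$.
\end{Definition}

Note that a witness that is decisive over $U$ is decisive over every smaller set.

\begin{Lemma}\label{LemWit}
If $U\supset\LL\setminus Q$ is not closed for $(x,s)$, then some witness is decisive for $(x,s)$ over $U$ and has its anchor in $U$, at distance at most $1$ from $Q$.
\end{Lemma}

\begin{proof}
If (C1) fails, take the offending segment, anchored at a nearest point of $U$.

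Suppose that (C2) fails. Among the starting points of the chains violating (C2), choose $w_0$ with the largest time. All later protected passages have finite depth. Let $m\ge1$ be the least integer for which some chain $\gamma=(w_0,\dots,w_k)$ of protected passages satisfies $\lambda_U(\gamma)\le8\Lambda(m+n'(\gamma))$, and fix such a chain. Note that $m\le n_{w_0}+1$.

Put $q_0=m-1$ and $q_j=n_{w_j}$ for $j\ge1$. Let $z$ be a point of $U$ nearest to $w_k$, and mark the probes that are passages. This defines a witness $W$ matched by $(x,s)$. If $q_j\ge1$, then
\begin{equation}\label{EqShield}
\lambda_U(\tilde\gamma)>8\Lambda\big(q_j+n'(\tilde\gamma)\big)\quad\text{for every chain $\tilde\gamma$ of protected passages starting at }w_j.
\end{equation}
For $j=0$ this follows from the choice of $m$, and for $j\ge1$ from the choice of $w_0$. In particular, $\dist(w_j,U)>8\Lambda q_j>4q_j+L+2$, so the probes and their windows avoid $U$. The $w_j$ are protected, and we get $D(W)\cap U=\emptyset$.

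Let $(x',s')$ match $W$, with $s'=s$ outside $U\cup D(W)$. On the windows included in $D(W)$ the signs are prescribed. So inside $D(W)$ the two configurations can differ only at unmarked probes. Suppose that they do, and consider the latest row where this happens. The probes of this row belong to a single $w=w_j$, with $q:=q_j\ge1$. Let $y$ be obtained from $x'$ by reversing the sign at the probes of this row where $s'\ne s$.

In the rows later than $w$, the field $y$ solves $ay_u^2=M_u(y)$, and it has the signs $s$ outside $U$. So it is compatible with $(x,s)$ at the protected points later than $w$. By \eqref{EqShield} and Lemma~\ref{LemComp}(2), we have $|M_w(y)-M_w(x)|\le\eps^{6q}$. Both $M_w(x)$ and $M_w(x')$ lie in $[0,2\eps^{6q}]$, hence
$$
|M_w(y)-M_w(x')|\le3\eps^{6q}.
$$
On the other hand, let $l\le q$ be the least index of a reversed probe. This probe is not a passage of $s'$. So Lemma~\ref{LemCol} and \eqref{EqLac} give
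$$
|M_w(y)-M_w(x')|\ge0.7\cdot2^{-L}\,\frac{\eps^{3l+1}}{2d}-4\sum_{l'>l}\eps^{3l'}\ge\eps^{3l+2}\ge\eps^{3q+2}.
$$
The two estimates contradict each other, and $W$ is decisive.
\end{proof}

\subsection{The main estimate}

Let $Q^+$ be the set of points at distance at most $1$ from $Q$. Fix an enumeration of $Q^+$ and an enumeration of the witnesses. Given $S\subset Q$ and $(x,s)\in\XX$, start with $U=S\cup(\LL\setminus Q)$ and repeat the following step.

\begin{quote}
Take the first point $z\in U\cap Q^+$ that has not been discarded. If some witness anchored at $z$ is decisive for $(x,s)$ over $U$, add the domain of the first such witness to $U$. Otherwise, discard $z$ (it remains in $U$).
\end{quote}

The procedure stops after finitely many steps, when all points of $U\cap Q^+$ have been discarded. Denote the final set by $U_S(x,s)$. A witness that is decisive over the final set was decisive at every earlier stage, so its anchor cannot have been discarded. By Lemma~\ref{LemWit}, the set $U_S(x,s)$ is closed for $(x,s)$.

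\begin{Proposition}\label{PropCount}
Let $S\subset Q$, and let $\mathcal F\subset\XX$ be a family whose restrictions $s|_{Q\setminus S}$ are pairwise distinct. Then
$$
\sum_{(x,s)\in\mathcal F}2^{0.85\|U_S(x,s)\|}\le Z_N:=\exp\big(h|Q|+CN^d\big).
$$
\end{Proposition}

\begin{proof}
The {\em record} of $(x,s)$ is the list of outcomes of the successive steps, each outcome being a witness or the word ``discard''. An initial part of the record determines the current set $U$, the next anchor, and whether the procedure has stopped. Give weight $\vartheta$ to a discard and weight $\vartheta^{|D(W)|}$ to a witness $W$. By Lemma~\ref{LemSum}(1), the weights of the possible outcomes of each step add up to at most $1$. Hence the products of the weights along the complete records add up to at most $1$.

For a record with final set $U$, this product is $\vartheta^{|U\cap Q^+|+\|U\|-|S|}\ge\vartheta^{2\|U\|+|Q^+\setminus Q|}$. Therefore
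\begin{equation}\label{EqKraft}
\sum_{\text{records}}2^{-0.05\|U\|}\le e^{CN^d}.
\end{equation}
Suppose that two elements of $\XX$ have the same record and the same signs outside its final set $U$. Going through the witnesses in reverse order and using that they are decisive, we see that the two elements have the same signs on $Q\setminus S$. So, by Lemma~\ref{LemFill}, at most $2^{-0.9\|U\|}e^{h(N+1)N^d}$ members of $\mathcal F$ have a given record. Together with \eqref{EqKraft}, this proves the proposition.
\end{proof}

\section{Entropy of orbits and entropy of itineraries}\label{SecEnt}

The goal of this section is to show that a measure of maximal entropy has no entropy hidden from its itineraries. Let $Q'=\{v\in Q\,:\,v+L+1\in Q\}$. The terms $o(|Q|)$ refer to $N\to\infty$ with all other parameters fixed.

\subsection{Orbits with a given itinerary}

We will use Lelong's inequality \cite[Chapter~III]{De}, which we recall. Let $c_p$ be the integral of $(dd^c\|z\|^2)^p$ over the Euclidean unit ball of $\CC^p$. If an analytic subset of pure dimension $p$ of a Euclidean ball of radius $\delta$ contains the center, then the integral of $(dd^c\|\cdot\|^2)^p$ over this subset is at least $c_p\delta^{2p}$.

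\begin{Lemma}\label{LemCover}
Fix $0<\delta<\eps/4$. Let $(x,s)\in\XX$ and $U=U_\emptyset(x,s)$. The set
$$
\{x'|_{Q'}\,:\,(x',s')\in\XX\text{ and }s'=s\text{ on }Q\}
$$
can be covered by $2^{\|U\|/10}e^{o(|Q|)}$ balls of radius $2\delta$ for the maximum norm, where the term $o(|Q|)$ does not depend on $(x,s)$.
\end{Lemma}

\begin{proof}
{\em Reduction to finitely many boundary data.} Let $V=\{0,\dots,N-1\}^d$, and let $V_k$ be its $k$-neighborhood in $\ZZ^d$. Put $\Pi=(V_2\times\{0,\dots,N-1\})\setminus Q'$ and $p=|\Pi|\le CLN^d$. For $z\in\CC^\Pi$ consider the system
\begin{equation}\label{EqSys}
y=z\text{ on }\Pi,\qquad y=0\text{ outside }\Pi\cup Q',\qquad ay_v^2=M_v(y)\text{ for }v\in Q'.
\end{equation}
Each $x'$ as in the statement gives a real solution, namely $y(t)=\Phi(\mathbf 1_{V_1}f(x'(t-1)))$ for $0\le t<N$. This solution coincides with $x'$ on $Q$. It is bounded by $1+7\eps$, because $f(x'(t-1))=Gx'(t)$.

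The data $z$ of these real solutions can be covered by $(C\sqrt p/\eps)^p=e^{o(|Q|)}$ Euclidean balls of radius $\eps/2$ centered at such data. Fix one center $z^0$, and let $\mathcal B\subset\CC^\Pi$ be the open ball of radius $\eps$ around it. By \eqref{EqM2}, every solution of \eqref{EqSys} with $z\in\mathcal B$ is a field. The solutions form an analytic subset $\mathcal V$ of $\mathcal B\times\CC^{Q'}$. It is defined by $|Q'|$ equations, and its projection to $\mathcal B$ is proper with finite fibers. So it has pure dimension $p$.

\smallskip
{\em The solutions are almost real.} Let $g(w)=\log|w+\sqrt{w^2-1}|\ge0$ be the Green function of $I$. It is $1/2$-H\"older continuous, and it satisfies $g(1-2w^2)=2g(w)$ and $|\im w|\le\sinh g(w)$. Put $\eta=\eps+2-a$ and let $y\in\mathcal V$. On $\Pi$ we have $g(y_v)\le C\sqrt\eta$. On $Q'$, \eqref{EqM1} gives $2g(y_v)\le g(y_{v+1})+C\sqrt\eta$. Hence $|\im y_v|\le C\sqrt\eta$ on $Q$, and
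$$
|\re y_{v+1}-(1-2(\re y_v)^2)|\le C\eta\le\zeta\qquad\text{for }v\in Q'.
$$
On $Q\setminus Q'$ the field $y$ is within $\eps$ of a real orbit with signs $s$. So the same inequality holds whenever $v,v+1\in Q$, and $s_v\re y_v\ge-\eps$ on $Q\setminus Q'$.

\smallskip
{\em The degree.} Let $\mathcal P$ be the set of exposed passages in $Q'$. By (C1), the run of each of them contains at least ten points of $U\cap Q$. Thus $|\mathcal P|\le\|U\|/10$. Define
$$
\mathcal Y=\{y\in\mathcal V\,:\,s_v\re y_v\ge0\text{ for all }v\in Q'\setminus\mathcal P\}.
$$
This set contains the real solutions constructed above whose data lie in $\mathcal B$.

Let $y\in\mathcal Y$. By descending induction on time, $y$ follows $s$ at every point of $Q'$. Indeed, at the points of $\mathcal P$ the required bound $s_v\re y_v\ge-1/100$ is supplied by Lemma~\ref{LemCol}. The same lemma now shows that $\re y_v\ne0$ if $v\in Q'$ is not a passage. Moreover, $y$ is compatible with $(x,s)$ at all protected points, since they lie in $Q'\setminus\mathcal P$. If $v$ is a protected passage, then (C2) and Lemma~\ref{LemComp}(2) give $|y_v^2-x_v^2|<x_v^2$, and again $\re y_v\ne0$.

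So the inequalities defining $\mathcal Y$ are strict on $\mathcal Y$. Consequently $\mathcal Y$ is open and closed in $\mathcal V$, and it is an analytic set of pure dimension $p$, proper over $\mathcal B$. When \eqref{EqSys} is solved row by row within $\mathcal Y$, there is a choice of square root only at the points of $\mathcal P$. The fibers of $\mathcal Y$ therefore have at most $2^{|\mathcal P|}$ points.

\smallskip
{\em The volume.} With Euclidean norms, put
$$
\phi_1=\|z-z^0\|^2+\|y|_{Q'}\|^2\le5|Q|\qquad\text{and}\qquad\phi_2=20|Q|\Big(\frac{\|z-z^0\|^2}{\eps^2}-\frac9{16}\Big).
$$
A regularized maximum of $\phi_1$ and $\phi_2$ is plurisubharmonic. It equals $\phi_1$ where $\|z-z^0\|\le3\eps/4$, and it equals $\phi_2$ outside a compact subset of $\mathcal Y$. By Stokes' theorem,
$$
\int_{\mathcal Y\cap\{\|z-z^0\|<3\eps/4\}}(dd^c\phi_1)^p\le\int_{\mathcal Y}(dd^c\phi_2)^p\le2^{|\mathcal P|}(20|Q|)^pc_p.
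$$
By Lelong's inequality, a $2\delta$-separated subset of $\mathcal Y\cap\{\|z-z^0\|\le\eps/2\}$ has at most $2^{|\mathcal P|}(20|Q|/\delta^2)^p$ points. Since $p\log N=o(|Q|)$, the lemma follows.
\end{proof}

\subsection{An entropy inequality}

Recall that a random variable $\sigma$ with finitely many values satisfies
\begin{equation}\label{EqGibbs}
H(\sigma)+\EE\,\phi(\sigma)\le\log\sum_\sigma e^{\phi(\sigma)}
\end{equation}
for every real function $\phi$, where $H$ denotes Shannon entropy.

\begin{Proposition}\label{PropEnt}
Every invariant probability measure $\mu$ on $\XX$ satisfies $2h(\mu)\le h(\pi_*\mu)+h$. In particular, $h(\mu)\le h$, and $h(\mu)=h$ implies $h(\pi_*\mu)=h$. The topological entropy of $\Sigma$ is $h$.
\end{Proposition}

\begin{proof}
Let $\sigma=s|_Q$. For each possible value of $\sigma$, choose a representative in $\XX$ and a cover by $k(\sigma)$ balls as in Lemma~\ref{LemCover}. Proposition~\ref{PropCount} with $S=\emptyset$ gives $\sum_\sigma k(\sigma)^2\le e^{h|Q|+o(|Q|)}$. Let $\xi$ be the center of the first ball of the cover that contains $x|_{Q'}$. By \eqref{EqGibbs},
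$$
2H(\sigma,\xi)\le2H(\sigma)+\EE\log k(\sigma)^2\le H(\sigma)+h|Q|+o(|Q|).
$$
Let $\alpha$ be a finite partition of the real line into intervals whose endpoints are not atoms of the law of $x_0$. For $v\in Q'$, the variable $\xi$ determines the element $\alpha(x_v)$ unless $x_v$ is within $4\delta$ of an endpoint. By Fano's inequality, $H(\alpha(x_v)\,|\,\xi)\to0$ as $\delta\to0$, uniformly in $v$ and $N$.

Divide by $|Q|$, let $N\to\infty$ and then $\delta\to0$. We find that the process $(s_v,\alpha(x_v))_v$ has entropy at most $(h(\pi_*\mu)+h)/2$. Refining $\alpha$ gives the inequality. The next two assertions follow from $h(\pi_*\mu)\le h(\mu)$. The last one follows from the variational principle, since $\Sigma\supset\Sigma_0$ and every invariant measure on $\Sigma$ lifts to $\XX$.
\end{proof}

\section{Uniqueness of the measure of maximal entropy}\label{SecUniq}

Throughout this section, $\mu$ and $\mu'$ are invariant probability measures on $\XX$ with entropy $h$, and $\nu=\mu\times\mu'$. We will show that, $\nu$-almost surely, $\LL$ splits into finite blocks on which the two itineraries can be exchanged. Put $R_0=\lceil\Lambda^2\rceil$. All radii are integers.

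\subsection{Unstable points}

A point $v$ is {\bf\em $r$-unstable} for $(x,s)\in\XX$ if some chain $\gamma$ contained in $B(v,r)$ satisfies $|\gamma|+r\le2\Lambda\,n(\gamma)$.

\begin{Lemma}\label{LemStab}
Suppose that $r\ge L+1$ and that $v$ is not $r$-unstable for $(x,s)$. Let $y$ be a truncated solution for a configuration that agrees with $s$ on $B(v,r)$. Then $|y_v-x_v|\le\eps^{-1}e^{-r/12}$. If $v$ is a passage, then also $M_v(y)>0$.
\end{Lemma}

\begin{proof}
We apply Lemma~\ref{LemComp} with $U=\LL\setminus B(v,r)$. Every sequence $\gamma$ starting at $v$ has $\lambda_U(\gamma)\ge\max\{|\gamma|,r\}$. For the sequences in that lemma, the hypothesis then gives $\lambda_U(\gamma)\ge\Lambda n'(\gamma)$, and $\lambda_U(\gamma)\ge\Lambda n(\gamma)$ if $v$ is a passage. As $\frac14-\frac3{40}>\frac16$, item (1) yields
$$
|y_v-x_v|^2\le|y_v^2-x_v^2|\le\eps^{-1}e^{-r/6}.
$$
The last assertion follows from item (2).
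\end{proof}

\begin{Lemma}\label{LemUnst}
Let $B(v_j,3r_j)$ be finitely many disjoint balls contained in $Q$, with $r_j\ge R_0$, and let $T\subset Q$ be disjoint from them. As $(x,s)$ ranges over the elements of $\XX$ for which each $v_j$ is $r_j$-unstable, the restriction $s|_{Q\setminus T}$ takes at most
$$
Z_N\,2^{-0.85|T|}\prod_je^{-r_j/(100\Lambda)}
$$
values.
\end{Lemma}

\begin{proof}
Let $S$ be the union of $T$ and the points $v_j+3r_j$. Take $(x,s)$ as in the statement and put $U=U_S(x,s)$. A chain $\gamma$ that makes $v_j$ unstable satisfies $\lambda_U(\gamma)\le|\gamma|+4r_j\le8\Lambda n(\gamma)$. By (C2), one of its passages is exposed. So $U$ contains a point $u_j\in B(v_j,2r_j)$.

Let $\Gamma$ be the union of the sets $\Gamma(W)$ over the witnesses in the record of $(x,s)$. Each anchor lies in the initial set $S\cup(\LL\setminus Q)$ or in the domain of an earlier witness. Hence $\Gamma$ contains a lattice path from $u_j$ to the initial set. All points of the initial set are at distance at least $3r_j$ from $v_j$, so $\Gamma$ has at least $r_j$ points in $B(v_j,3r_j)$. By Lemma~\ref{LemSum}(2),
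$$
\sum_jr_j\le|\Gamma|\le25\Lambda\big(\|U\|-|S|\big).
$$
Proposition~\ref{PropCount} now bounds the number of restrictions to $Q\setminus S$ by $Z_N2^{-0.85|T|}\prod_j2^{-0.034\,r_j/\Lambda}$. The sign at $v_j+3r_j$ costs a factor $2$, which is absorbed because $r_j\ge\Lambda^2$.
\end{proof}

\subsection{A percolation estimate}

Consider a pair $((x,s),(x',s'))\in\XX^2$. We call $v$ {\bf\em mixed} if at each of the points $v+2,\dots,v+L+1$ at least one of $s,s'$ has a minus sign. A {\bf\em bead} is a pair $(v,r)$ with $r\ge R_0$ of one of three kinds: $v$ is $r$-unstable for $(x,s)$; $v$ is $r$-unstable for $(x',s')$; or $v$ is mixed and $r=R_0$.

For $R\ge R_0$, an {\bf\em $R$-necklace at $o\in\LL$} is a sequence of beads $(v_1,r_1),\dots,(v_k,r_k)$ such that the balls $B(v_j,3r_j)$ are disjoint and contained in $B(o,5R)$, and
$$
|v_1-o|\le8r_1,\qquad|v_{j+1}-v_j|\le8(r_j+r_{j+1}),\qquad\sum_jr_j\ge R/16.
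$$

\begin{Lemma}\label{LemNeck}
The $\nu$-probability that there is an $R$-necklace at $0$ is at most $CR^{d+1}e^{-R/(16R_0)}$.
\end{Lemma}

\begin{proof}
Let $\sigma=(s|_Q,s'|_Q)$. Fix finitely many beads, with their kinds, whose balls $B(v_j,3r_j)$ are disjoint and contained in $Q$. Let $T$ be the union of the segments $\{v_j+2,\dots,v_j+L+1\}$ over the beads of the third kind. There are $3^{|T|}$ possibilities for $\sigma$ on $T$, and $3\cdot2^{-1.7}<0.93$. Apply Lemma~\ref{LemUnst} to each of the two coordinates and sum over the kinds. We find that the given beads can occur with at most $Z_N^2\prod_j\omega(r_j)$ values of $\sigma$, where
$$
\omega(r)=2e^{-r/(100\Lambda)}+0.93^L\,\mathbf 1_{\{r=R_0\}}.
$$
Given the radii of a necklace at $o$, there are at most $\prod_jCr_j^{2d+2}$ choices of its centers. For $K$ large and $\eps$ small,
$$
\sum_{r\ge R_0}Cr^{2d+2}e^{r/R_0}\omega(r)\le\frac12.
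$$
So the sum of $\prod_j\omega(r_j)$ over all possible $R$-necklaces at $o$ is at most $\tau:=e^{-R/(16R_0)}$.

Call a set $O$ {\em sparse} if the balls $B(o,5R)$, $o\in O$, are disjoint and contained in $Q$. Let $\kappa(\sigma)$ be the largest size of a sparse set $O$ such that some pair with pattern $\sigma$ has an $R$-necklace at every point of $O$. Every subset of such a set has the same property, and therefore
$$
\sum_\sigma2^{\kappa(\sigma)}\le\sum_{O\text{ sparse}}Z_N^2\,\tau^{|O|}\le Z_N^2\,e^{\tau|Q|}.
$$
By Proposition~\ref{PropEnt}, $H(\sigma)\ge2h|Q|$. So \eqref{EqGibbs} gives $(\log2)\,\EE\kappa\le\tau|Q|+CN^d$.

On the other hand, consider the points $o$ that carry an $R$-necklace and satisfy $B(o,5R)\subset Q$. A greedy choice shows that their number is at most $CR^{d+1}\kappa$. Take expectations, divide by $|Q|$ and let $N\to\infty$.
\end{proof}

From now on, $C_0$ and $b$ are positive constants that may depend on $d$ and $\eps$ and may change from line to line. If $0$ is $R$-unstable, then the single bead $(0,R)$ is an $R$-necklace at $0$. Hence, for all $r\ge1$,
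\begin{equation}\label{EqTail}
\mu(0\text{ is $r$-unstable})\le C_0e^{-br},
\end{equation}
and the same holds for $\mu'$.

\subsection{Blocks}

Let $v$ be a passage of $s\in\Sigma$. Define $\rho_v(s)$ as the least $r\ge L+1$ such that $M_v(y)>0$ for every truncated solution $y$ of every configuration that agrees with $s$ on $B(v,r)$. If there is no such $r$, put $\rho_v(s)=\infty$. By Lemma~\ref{LemStab}, if $\rho_v(s)>r\ge L+1$, then $v$ is $r$-unstable for every $(x,s)\in\XX$.

The {\bf\em links} of $(s,s')\in\Sigma^2$ are the following sets:
\begin{enumerate}
\item the balls $B(v,\rho_v(s))$, for $v$ a passage of $s$;
\item the balls $B(v,\rho_v(s'))$, for $v$ a passage of $s'$;
\item the segments $\{v+1,\dots,v+L+1\}$, for $v$ mixed.
\end{enumerate}
In each case we call $v$ the center of the link. The {\bf\em blocks} of $(s,s')$ are the elements of the finest partition of $\LL$ for which each link is contained in one element.

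\begin{Lemma}\label{LemBlock}
The $\nu$-probability that the block of $0$ is not contained in $B(0,R)$ is at most $C_0e^{-bR}$. In particular, all blocks are almost surely finite.
\end{Lemma}

\begin{proof}
We may assume that $R\ge R_0$. Summing \eqref{EqTail} over the possible centers, we see that outside an event of probability at most $C_0e^{-bR}$, every ball that is a link and meets $B(0,R)$ has radius at most $R$. Assume that this holds and that the block of $0$ leaves $B(0,R)$. Then there is a finite sequence of links, all meeting $B(0,R)$, such that the first contains $0$, consecutive ones intersect, and the last leaves $B(0,R)$.

To each of these links, with center $v$, we attach a bead $(v,r)$. If the link is a ball of radius $\rho>R_0$, take $r=\rho-1$. Otherwise take $r=R_0$, which is allowed because passages are mixed. The link lies in $B(v,2r)$, and $B(v,3r)\subset B(0,5R)$.

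Going through these beads by decreasing radius, select greedily a subfamily whose balls $B(v,3r)$ are disjoint. Each link of the sequence is then contained in $B(v',8r')$ for some selected bead $(v',r')$. Replace each link by such a bead and erase loops. The result is an $R$-necklace at $0$, and Lemma~\ref{LemNeck} applies.
\end{proof}

\begin{Lemma}\label{LemSwap}
Suppose that all blocks of $(s,s')\in\Sigma^2$ are finite. If $s$ and $s'$ are exchanged on any union of blocks, the resulting pair belongs to $\Sigma^2$ and has the same blocks.
\end{Lemma}

\begin{proof}
Let $\tilde s$ be one of the two new configurations, and let $v$ be a passage of $\tilde s$. Then $v$ is mixed, so its window lies in a single block. Say that $\tilde s=s$ on this block. Then $v$ is a passage of $s$. The link $B(v,\rho_v(s))$ contains the window, so it lies in the same block, and $\tilde s=s$ on it. Hence $\rho_v(\tilde s)=\rho_v(s)$, and every truncated solution for $\tilde s$ has positive margin at $v$. As this holds for all passages, $\tilde s\in\Sigma$.

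Conversely, every passage of $s$ or $s'$ is a passage of one of the new configurations, with the same radius. The mixed points do not change. So the links are the same.
\end{proof}

\begin{Proposition}\label{PropSym}
The measure $\pi_*\mu\times\pi_*\mu'$ is invariant under the exchange of $s$ and $s'$ on any family of blocks that is a measurable function of the partition into blocks. In particular, $\pi_*\mu=\pi_*\mu'$.
\end{Proposition}

\begin{proof}
Order $\LL$ lexicographically. In each block on which $s$ and $s'$ differ, take the first point of disagreement, and let $T$ be the set of these points. Put $\chi_v=s_v$ for $v\in T$ and $\chi_v=0$ otherwise. Let $Y$ be the pair obtained by exchanging $s$ and $s'$ on the blocks that contain a point with $\chi_v=-$. By Lemma~\ref{LemSwap}, $Y$ determines the blocks and the set $T$. So $(s,s')\mapsto(Y,\chi)$ is an isomorphism of stationary processes with finitely many states.

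By Proposition~\ref{PropEnt} and the relative Pinsker formula for $\ZZ^{d+1}$-processes \cite{Co},
$$
2h=h(Y)+H\big(\chi_0\,\big|\,Y,\ (\chi_v)_{v<0}\big)\le h(Y)+\nu(0\in T)\log2.
$$
The right-hand side is the entropy of another process, in which $Y$ has the same law and the signs $\chi_v$, $v\in T$, are independent and fair given $Y$. By Lemma~\ref{LemSwap}, that process is isomorphic to an invariant measure on $\Sigma^2$. Its entropy is thus at most $2h$, and equality holds above.

It follows that, given $Y$, each sign $\chi_v$ with $v\in T$ is fair and independent of the previous ones. Exchanging $s$ and $s'$ on a family of blocks determined by $Y$ keeps $Y$ and reverses the corresponding signs, so it preserves the measure. Exchanging them on all blocks gives $\pi_*\mu=\pi_*\mu'$.
\end{proof}

\subsection{Proof of Theorems~\ref{ThA} and~\ref{ThB}}

The subshift $\Sigma_0$ has an invariant measure of entropy $h$. Lift it to an invariant measure $\mu$ on $\XX_0=\{(x,s)\in\XX\,:\,x\in X\}$. By Proposition~\ref{PropEnt}, $h(\mu)=h$, and this is the largest possible entropy on $\XX$.

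By \eqref{EqTail} and the Borel--Cantelli lemma, for $\mu$-almost every $(x,s)$ each point $v$ is $r$-unstable for only finitely many $r$. Lemma~\ref{LemStab} then shows that the fiber $\pi^{-1}(s)$ is a single point. Together with Lemma~\ref{LemCol}, it also shows that $x_v\ne0$ for all $v$. If $\mu'$ is any invariant measure on $\XX$ with entropy $h$, then $\pi_*\mu'=\pi_*\mu$ by Proposition~\ref{PropSym}, and hence $\mu'=\mu$.

Let $\mu_0$ be the image of $\mu$ under $(x,s)\mapsto x$. Almost surely $x$ determines $s$, so $h(\mu_0)=h$. Every invariant measure on $X$ lifts to an invariant measure on $\XX_0$ whose entropy is at least as large. So its entropy is at most $h$, and equality forces the lift to be $\mu$. Thus $h_{\rm top}(F)=h$, and $\mu_0$ is the unique measure of maximal entropy. The last assertion of Theorem~\ref{ThB} follows from \eqref{EqTail} and Lemma~\ref{LemStab}.
\hfill$\square$

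\subsection{Proof of Theorem~\ref{ThC}}

Let $r=\lfloor\dist(V,V')/4\rfloor$. We may assume that $r\ge L+1$. Let $\bar x_v$ be the conditional expectation of $x_v$ given $s|_{B(v,r)}$. By \eqref{EqTail} and Lemma~\ref{LemStab}, we have $\EE|x_v-\bar x_v|\le C_0e^{-br}$. Replace $\varphi(x)$ and $\psi(x)$ by $\bar\varphi(s)=\varphi(\bar x)$ and $\bar\psi(s)=\psi(\bar x)$. This changes the covariance by at most $C_0(|V|+|V'|)\|\varphi\|\|\psi\|e^{-br}$.

The new functions depend only on the signs in the $r$-neighborhoods $\bar V$ and $\bar V'$ of $V$ and $V'$, and $\dist(\bar V,\bar V')\ge2r$. With $\nu=\mu\times\mu$, twice their covariance equals
$$
\int\big(\bar\varphi(s)-\bar\varphi(s')\big)\big(\bar\psi(s)-\bar\psi(s')\big)\,d\nu.
$$
Exchange $s$ and $s'$ on the blocks that meet $\bar V$. This preserves the blocks and, by Proposition~\ref{PropSym}, the law of $(s,s')$. On the event that none of these blocks meets $\bar V'$, it reverses the sign of the integrand, so this event contributes zero. By Lemma~\ref{LemBlock}, the complementary event has probability at most $|\bar V|\,C_0e^{-br}$. Since $|\bar V|\le Cr^{d+1}|V|$, the theorem follows after decreasing $b$.
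\hfill$\square$

\end{document}
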